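\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hbar}{\overline{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\title{Divided Coboundaries and Motivic Ext over $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hill's computation of the ring $\Ext_{E(n)}(\M_2,\M_2)$ over $\R$, for all $n\leq\infty$. The generators are coboundaries of powers of $\tau$ divided by powers of $\rho$, and the relations follow from the Leibniz rule. No spectral sequence is run, and there is no extension problem to solve. The same method computes $\Ext$ over $\A(1)$.
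\end{abstract}

\maketitle

\section{Introduction}
The motivic Adams spectral sequence approaches stable homotopy groups over a field through $\Ext$ over the motivic Steenrod algebra. Over $\C$, the cohomology of a point is $\F_2[\tau]$, and the Steenrod operations are linear over it. Over $\R$, there is a second class $\rho$, and $Sq^1\tau=\rho$. This makes $\Ext$ interesting even for the exterior quotients $E(n)$ of the dual Steenrod algebra, which govern the truncated Brown--Peterson spectra.

Hill computed these rings in \cite{Hi}. His proof is an induction through the pages of the $\rho$-Bockstein spectral sequence, supported by a lemma that produces permanent cycles. It ends with a $2$-adic analysis of tridegrees that excludes hidden extensions. Later accounts, such as that of Ormsby and {\O}stv{\ae}r \cite{OO}, rely on this argument. The answer parallels the coefficients of Real Brown--Peterson theory, found by Hu and Kriz \cite{HK}; see also \cite[Appendix A]{GM}. Hill also treated $\A(1)$, and Guillou, Hill, Isaksen and Ravenel returned to that case in \cite[\S6]{GHIR}. Both treatments use the Bockstein spectral sequence and Massey products.

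In this paper we work directly in the cobar complex. Hill's generator $v_i(j)$ is the cocycle
\[
\rho^{-(2^{i+1}-1)}\,d\big(\tau^{2^i(2j+1)}\big).
\]
With this definition, two of the three families of relations are immediate, and the third is a single application of the Leibniz rule. The additive structure comes from one pairing of the monomials in $\F_2[\tau,v_0,\dots,v_n]$, which takes the place of all the pages of the spectral sequence. This proves the main result, Theorem~\ref{thm:En}. Its only inputs are Voevodsky's formulas and the cohomology of an exterior Hopf algebra. Section~\ref{sec:A1}, which is not needed for that theorem, applies the method to $\A(1)$.

Several ingredients are old. Dividing a coboundary is how Miller, Ravenel and Wilson construct the $\alpha$-family \cite{MRW}. Lemma~\ref{lem:split} is a form of the familiar decomposition into elementary complexes that underlies Bockstein spectral sequences (compare \cite{Br}). The formula for $\eta_R(\tau^{2^i})$ is also the starting point of \cite{Hi}. What we add is the treatment of all the differentials at once, and the cochain identities that give the products.

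\section{Background}
\subsection{The Hopf Algebroids and Their Cobar Complexes}
Let $\M_2=\F_2[\rho,\tau]$. Voevodsky's description of the dual Steenrod algebra over $\R$ \cite{Vo1,Vo2} gives the quotient Hopf algebroids
\begin{align*}
E(n)&=\M_2[\tau_0,\dots,\tau_n]/(\tau_i^2+\rho\tau_{i+1}),\qquad 0\leq n\leq\infty,\\
\A(1)&=\M_2[\tau_0,\tau_1,\xi_1]/(\tau_0^2+\rho\tau_1+\rho\tau_0\xi_1+\tau\xi_1,\ \tau_1^2,\ \xi_1^2),
\end{align*}
where $\tau_{n+1}=0$ in $E(n)$. Each is a free left $\M_2$-module on the square-free monomials. The left unit is the inclusion, and
\[
\eta_R(\rho)=\rho,\qquad \eta_R(\tau)=\tau+\rho\tau_0.
\]
The generators $\tau_i$ and $\xi_1$ are primitive, except that in $\A(1)$ we have $\Delta\tau_1=\tau_1\otimes1+\xi_1\otimes\tau_0+1\otimes\tau_1$.

Let $\Gamma$ be one of these Hopf algebroids, and let $C$ be its normalized cobar complex. We use the following standard facts \cite[Appendix A1.2]{Ra}. The complex $C$ is a differential graded algebra under concatenation, with $C^0=\M_2$. For $m\in\M_2$ and $\gamma$ in the augmentation ideal,
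\[
m[\gamma]=[m\gamma],\quad [\gamma]m=[\gamma\,\eta_R(m)],\quad dm=[\eta_R(m)+m],
\]
and $d[\gamma]=\Delta\gamma+\gamma\otimes1+1\otimes\gamma$. The cohomology $H=\Ext_\Gamma(\M_2,\M_2)$ is a commutative ring. The element $\rho$ is a central cocycle, and $C$ is free over $\F_2[\rho]$. In particular, division by $\rho$ is unique when it is possible, and it takes cocycles to cocycles. We write $\Hbar$ for the cohomology of $C/\rho$, which is the corresponding $\Ext$ ring over $\C$.

We grade $C$ by triples $(p,s,q)$, where $s$ is the cohomological degree, the stem $p$ is the internal degree minus $s$, and the coweight $q$ is the stem minus the weight. Thus
\[
|\rho|=(-1,0,0),\quad |\tau|=(0,0,1),\quad |[\tau_i]|=(2^{i+1}-2,1,2^i-1),\quad |[\xi_1]|=(1,1,0),
\]
and $d$ has degree $(-1,1,-1)$. Call a trigraded $\F_2[\rho]$-module \emph{bounded} if, for each $s$ and $q$, it vanishes for large $p$. Nakayama's lemma holds for such modules: if $\rho M=M$, then $M=0$. Each of $\rho,\tau,\tau_i,\xi_1$ has internal degree at least twice its weight, so $C$ is concentrated in the range $p\leq s+2q$ and is bounded.

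\subsection{A Splitting Lemma}
\begin{lem}\label{lem:split}
Suppose that $f_\alpha$, $g_\alpha$, $h_\beta$ are homogeneous cochains with
\[
df_\alpha=\rho^{r_\alpha}g_\alpha\quad(r_\alpha\geq1),\qquad dh_\beta=0,
\]
and that their reductions modulo $\rho$ represent a basis of $\Hbar$. Then
\[
H=\bigoplus_\alpha\F_2[\rho]/(\rho^{r_\alpha})\cdot g_\alpha\ \oplus\ \bigoplus_\beta\F_2[\rho]\cdot h_\beta.
\]
\end{lem}
\begin{proof}
Let $K$ be the free $\F_2[\rho]$-module on symbols $f_\alpha,g_\alpha,h_\beta$, with the given differentials and $dg_\alpha=0$. Its cohomology is the displayed sum. The evident chain map $K\to C$ is a quasi-isomorphism modulo $\rho$, by hypothesis. Its cone $D$ is free over $\F_2[\rho]$ and $D/\rho$ is acyclic, so $\rho$ acts bijectively on $H^*(D)$. Since $D$ is bounded, $H^*(D)=0$.
\end{proof}

\section{$\Ext$ over $E(n)$}\label{sec:En}
Fix $0\leq n\leq\infty$, and put $e_i=2^{i+1}-1$. Modulo $\rho$ the two units agree, and $E(n)$ becomes an exterior Hopf algebra on primitive generators over $\F_2[\tau]$. Hence
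\[
\Hbar=\F_2[\tau,v_0,\dots,v_n],\qquad v_i=[\tau_i].
\]

\begin{thm}[Hill {\cite[Theorem 3.1]{Hi}}]\label{thm:En}
The ring $\Ext_{E(n)}(\M_2,\M_2)$ is the commutative $\F_2$-algebra generated by $\rho$, $T=\tau^{2^{n+1}}$, and classes $v_i(j)$ for $0\leq i\leq n$ and $j\geq0$, subject to the relations
\begin{enumerate}
\item $\rho^{e_i}v_i(j)=0$,
\item $v_i(j)\,v_k(\ell)=v_i(j+2^{k-i}\ell)\,v_k(0)$ for $i\leq k$,
\item $v_i(j+2^{n-i})=T\,v_i(j)$.
\end{enumerate}
For $n=\infty$, omit $T$ and \textup{(3)}. The class $v_i(j)$ reduces modulo $\rho$ to $\tau^{2^{i+1}j}v_i$, which is therefore its representative on the Bockstein $E_1$-page.
\end{thm}

The inequality in (2) is misprinted as $i\geq k$ in the statement in the arXiv version of \cite{Hi}. The proof there concerns $i\leq k$, as it must for $2^{k-i}$ to be an integer.

\subsection{Generators and Relations}
The relations in $E(n)$ give $\tau_0^{2^i}=\rho^{2^i-1}\tau_i$, where $\tau_i=0$ for $i>n$. So $\eta_R(\tau^{2^i})=\tau^{2^i}+\rho^{e_i}\tau_i$, and taking $m$th powers gives
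\begin{equation}\label{eq:dtau}
d\big(\tau^{2^im}\big)\equiv m\,\rho^{e_i}\,\tau^{2^i(m-1)}[\tau_i]\pmod{\rho^{2e_i}}.
\end{equation}
For $i\leq n$ we may therefore define a cocycle
\[
v_i(j)=\rho^{-e_i}\,d\big(\tau^{2^i(2j+1)}\big),
\]
and it reduces to $\tau^{2^{i+1}j}v_i$. Note that $v_i(0)=[\tau_i]$.

Relation (1) holds in cohomology by definition. For finite $n$ we have $dT=0$, so $d(T\tau^m)=T\,d(\tau^m)$, and this is relation (3).

For (2), put $X=\tau^{2^i(2j+1)}$, $Y=\tau^{2^{k+1}\ell}$ and $Z=\tau^{2^k}$. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
dX\cdot d(YZ)+d(XY)\cdot dZ=d(X\cdot dY\cdot Z),
\end{equation}
since both sides equal $dX\cdot dY\cdot Z+X\cdot dY\cdot dZ$. The left side is
\[
\rho^{e_i+e_k}\big(v_i(j)\,v_k(\ell)+v_i(j+2^{k-i}\ell)\,v_k(0)\big).
\]
By \eqref{eq:dtau}, $dY$ is divisible by $\rho^{e_{k+1}}$, and $e_{k+1}=2e_k+1>e_i+e_k$. So the right side is $\rho^{e_i+e_k}$ times a coboundary. Cancelling $\rho^{e_i+e_k}$ proves (2).

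\subsection{The Additive Structure}
\begin{prop}\label{prop:additive}
We have
\[
\Ext_{E(n)}(\M_2,\M_2)=\F_2[\rho,T]\ \oplus\ \bigoplus_{i,j,w}\F_2[\rho]/(\rho^{e_i})\cdot v_i(j)\,w,
\]
where $0\leq i\leq n$, $j\geq0$, and $w$ runs over the monomials in $v_i(0),\dots,v_n(0)$, including $1$.
\end{prop}
\begin{proof}
Regard each $w$ as a cocycle by ordering its factors. Then
\[
d\big(\tau^{2^i(2j+1)}w\big)=\rho^{e_i}\,v_i(j)\,w,\qquad d(T^r)=0.
\]
By Lemma~\ref{lem:split}, it is enough to see that each monomial $\tau^mu$ of $\Hbar$, with $u$ a monomial in the $v_k$, occurs exactly once among the reductions
\[
\tau^{2^i(2j+1)}w,\qquad \tau^{2^{i+1}j}v_i\,w,\qquad T^r.
\]
Let $i\leq n$ be the least index for which $2^{i+1}\nmid m$ or $v_i\mid u$. The monomial is of the first kind, with this $i$, precisely when $2^{i+1}\nmid m$. Otherwise it is of the second kind, with this $i$. In both cases $j$ and $w$ are determined. There is no such index precisely when the monomial is a power of $T$ (or is $1$, if $n=\infty$).
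\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:En}]
Let $R$ be the algebra with the stated presentation. We have constructed a ring map $R\to H$. In a nonempty product of generators $v_k(\ell)$, choose a factor with least subscript $i$. Relation (2) moves all the arguments $\ell$ into that factor, so the product has the form $v_i(j)w$. Relation (3) absorbs any power of $T$. By (1), $R$ is then spanned by the monomials in $\rho$ and $T$ and the elements $\rho^rv_i(j)w$ with $r<e_i$. These map to a basis of $H$ by Proposition~\ref{prop:additive}, so $R\to H$ is an isomorphism.
\end{proof}

\section{$\Ext$ over $\A(1)$}\label{sec:A1}
As in \cite{Hi}, we start from the computation over $\C$, due to Isaksen and Shkembi \cite{IS}:
\begin{equation}\label{eq:complex}
\Hbar=\F_2[\tau,v_0,\eta,x,P]/(v_0\eta,\ \tau\eta^3,\ \eta x,\ x^2+v_0^2P).
\end{equation}
Here $v_0=[\tau_0]$, $\eta=[\xi_1]$, $|x|=(4,3,2)$ and $|P|=(8,4,4)$; Hill writes $v_1^4$ for $P$. A basis consists of the products of powers of $P$ with
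\begin{equation}\label{eq:basis}
\tau^mv_0^kx^\epsilon,\qquad \tau^m\eta,\qquad \tau^m\eta^2,\qquad \eta^{k+3}\qquad(m,k\geq0,\ \epsilon\in\{0,1\}).
\end{equation}

\subsection{The Generators}
Since $\tau_0^4=0$, the element $T=\tau^4$ is a cocycle. Dividing coboundaries gives the cocycles
\[
v_0=\rho^{-1}d\tau,\qquad \eta_0=\rho^{-2}d(\tau^2)=[\tau_0^2],\qquad a=\rho^{-1}d(\tau^3)=v_0\tau^2+\rho\tau\eta_0.
\]
Put $u=[\tau_1]$ and $u'=[\tau_1+\tau_0\xi_1]$. The relation for $\tau_0^2$ reads
\[
\eta_0=\eta\tau+\rho u=\tau\eta+\rho u',
\]
and the coproduct gives
\[
du=\eta v_0,\quad du'=v_0\eta,\quad d[\tau_1\xi_1]=u\eta+\eta u',\quad d[\tau_0\tau_1]=u'v_0+v_0u+\eta\eta_0.
\]
Define
\[
\kappa=uu+[\tau_1\xi_1]v_0+\eta[\tau_0\tau_1],\qquad x=v_0\kappa+u'\eta\eta_0.
\]
The Leibniz rule and the formulas above yield
\begin{equation}\label{eq:four}
\begin{aligned}
d\kappa&=\eta\eta\eta_0, &\qquad d\big(u'\tau+\rho[\tau_0\tau_1]\big)&=v_0\eta_0+\rho\eta\eta_0,\\
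d(\tau\kappa)&=\eta_0\eta\eta_0+\rho x, & d(u\tau^2)&=\eta a+\rho\eta_0\eta_0.
\end{aligned}
\end{equation}
The first of these shows that $x$ is a cocycle. (It represents the bracket $\langle v_0,\eta,\eta\eta_0\rangle$ used in \cite{Hi}.) Setting $\rho=\xi_1=0$ sends $x$ to $[\tau_0|\tau_1|\tau_1]$, which is nonzero in the cohomology of $E(1)/\rho$. So $x$ reduces to the only nonzero class of $\Hbar$ in degree $(4,3,2)$, its namesake in \eqref{eq:complex}.

Two more generators are needed. By \eqref{eq:basis}, $\Hbar$ vanishes in coweight $3$ and stems at least $5$. The same is then true of $H$, by descending induction on the stem in the exact sequence $H\xrightarrow{\rho}H\to\Hbar$. The connecting map $\Hbar\to H$ sends $P$ into degree $(8,5,3)$, and it sends $\tau^2x$ to $\rho\cdot\eta_0x$, where $|\eta_0x|=(5,4,3)$. Both images vanish. So $P$ and $\tau^2x$ lift to cocycles, which we call $P$ and $b$.

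\subsection{The Additive Structure}
\begin{prop}\label{prop:A1additive}
The $\F_2[\rho]$-module $H$ is the direct sum of the following cyclic modules, where $i,j,k\geq0$ and $\epsilon\in\{0,1\}$:
\[
\begin{array}{ll}
\F_2[\rho]/(\rho) & \text{on } T^iP^j\cdot\{v_0^{k+1}x^\epsilon,\ av_0^kx^\epsilon\},\\[2pt]
\F_2[\rho]/(\rho^2) & \text{on } T^iP^j\cdot\{\eta_0,\ \eta\eta_0,\ \eta_0^2\},\\[2pt]
\F_2[\rho]/(\rho^3) & \text{on } T^iP^j\cdot x,\\[2pt]
\F_2[\rho] & \text{on } T^iP^j\cdot\{1,\ \eta,\ \eta^2,\ b\}\text{ and }P^j\eta^{k+3}.
\end{array}
\]
\end{prop}
\begin{proof}
We have the following equations $df=\rho^rg$, the last by \eqref{eq:four}.
\[
\begin{array}{l|c|l|l}
f & r & g & \text{reductions of }f\text{ and }g\\ \hline
\tau v_0^kx^\epsilon & 1 & v_0^{k+1}x^\epsilon & \tau v_0^kx^\epsilon,\ \ v_0^{k+1}x^\epsilon\\
\tau^3v_0^kx^\epsilon & 1 & av_0^kx^\epsilon & \tau^3v_0^kx^\epsilon,\ \ \tau^2v_0^{k+1}x^\epsilon\\
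\tau^2 & 2 & \eta_0 & \tau^2,\ \ \tau\eta\\
\tau^2\eta & 2 & \eta_0\eta & \tau^2\eta,\ \ \tau\eta^2\\
\tau^2\eta_0 & 2 & \eta_0\eta_0 & \tau^3\eta,\ \ \tau^2\eta^2\\
\tau^2\eta\eta_0+\rho^2\tau\kappa & 3 & x & \tau^3\eta^2,\ \ x
\end{array}
\]
The last column, together with $1$, $\eta$, $\eta^2$ and $\tau^2x$, lists each element of the first three families in \eqref{eq:basis} with $m\leq3$ exactly once. Multiply by the cocycles $T^iP^j$, adjoin the cocycles $P^j\eta^{k+3}$, and apply Lemma~\ref{lem:split}.
\end{proof}

\subsection{The Ring Structure}
We use the effect of inverting $\rho$, following \cite[\S4]{DI} and \cite[\S4]{GHIR}. Once $\rho$ is a unit we can eliminate $\tau_1$, and we find
\[
\rho^{-1}\A(1)=\rho^{-1}\M_2[\tau_0,\xi_1]/(\tau_0^4,\xi_1^2)=\rho^{-1}E(1)\otimes_{\F_2}\F_2[\xi_1]/(\xi_1^2)
\]
as Hopf algebroids. Theorem~\ref{thm:En} and the K\"unneth formula give $\rho^{-1}H=\F_2[\rho^{\pm1},T,\eta]$, which has at most one nonzero element in each degree. By Proposition~\ref{prop:A1additive}, the classes $b$ and $P$ are not $\rho$-torsion. Hence in $\rho^{-1}H$
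\begin{equation}\label{eq:local}
b=\rho^{-1}T\eta^3,\qquad P=\rho^{-4}T\eta^4,\qquad v_0=a=\eta_0=x=0.
\end{equation}

\begin{thm}\label{thm:A1}
The ring $\Ext_{\A(1)}(\M_2,\M_2)$ is the quotient of $\F_2[\rho,T,v_0,a,\eta,\eta_0,x,b,P]$ by the ideal generated by
\begin{enumerate}
\item $\rho v_0$, \ $\rho a$, \ $\rho^2\eta_0$, \ $\rho^3x$;
\item $\eta^2\eta_0$, \ $\eta\eta_0^2+\rho x$, \ $v_0\eta_0+\rho\eta\eta_0$, \ $a\eta+\rho\eta_0^2$;
\item $v_0\eta$, \ $a\eta_0$, \ $\eta_0^3$, \ $\eta_0x$, \ $a^2+Tv_0^2$, \ $ax+v_0b$, \ $x^2+v_0^2P$, \ $T\eta^3+\rho b$, \ $\eta b+\rho^3P$, \ $b^2+Tv_0^2P+\rho^2T\eta^2P$;
\item $\eta x$, \ $\eta_0b$, \ $ab+Tv_0x$, \ $xb+av_0P$.
\end{enumerate}
\end{thm}
\begin{proof}
The elements in (1) vanish by Proposition~\ref{prop:A1additive}, and those in (2) vanish by \eqref{eq:four}. Those in (3) and (4) vanish in $\Hbar$ by \eqref{eq:complex}, and in $\rho^{-1}H$ by \eqref{eq:local}. By Proposition~\ref{prop:A1additive}, the kernel of $H\to\Hbar\times\rho^{-1}H$ is spanned by
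\[
T^iP^j\cdot\{\rho\eta_0,\ \rho\eta\eta_0,\ \rho\eta_0^2,\ \rho x,\ \rho^2x\}.
\]
This kernel is zero in coweights congruent to $0$ or $3$ modulo $4$, which disposes of (3). It is zero for $s=4$, and for $s=6$ it lies in stem $9$. This disposes of (4), where the first three elements have $s=4$ and the last has $s=6$ and stem $8$.

So the presented ring $R$ maps to $H$. In $R/\rho$, the product of $\eta$ or $\eta_0$ with any of $v_0,a,x,b$ is zero, and so are $\eta^2\eta_0$, $\eta\eta_0^2$, $\eta_0^3$ and $T\eta^3$. The relations for $a^2$, $ab$, $x^2$, $xb$ and $b^2$ lower the number of factors from $\{a,x,b\}$, and $v_0b=ax$. Thus $R/\rho$ is spanned by the monomials listed in Proposition~\ref{prop:A1additive}. Since $R$ is bounded, these monomials generate $R$ over $\F_2[\rho]$. By (1), they are killed in $R$ by the same powers of $\rho$ as in $H$. Hence $R\to H$ is an isomorphism.
\end{proof}

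\begin{Remark}
This amends the presentation in the arXiv version of \cite{Hi}, which omits $\rho^2\eta_0$ and $ax+v_0b$, and lacks the $\rho$-divisible terms in the relations for $T\eta^3$ and $b^2$. Those terms are forced by \eqref{eq:local}. Compare \cite[Theorem 6.2]{GHIR}.
\end{Remark}

\section{Applications}
Over a field $F$ of characteristic zero, $\Ext$ over $E(n)$ is the $E_2$-term of the motivic Adams spectral sequence for $BPGL\langle n\rangle$. The Hopf algebroid over $F$ is obtained from ours by extension of scalars along $\F_2[\rho]\to k_*$, where $k_*$ is the mod $2$ Milnor $K$-theory of $F$ and $\rho$ maps to the class of $-1$. See \cite[\S2]{OO} for both facts. Because our argument takes place on cochains, it gives the additive form of this $E_2$-term for all such fields at once. The cases of $\mathbb Q$ and its completions are worked out in \cite{OO}.

\begin{cor}
With $i,j,w$ as in Proposition~\ref{prop:additive}, $\Ext$ over $E(n)$ for the field $F$ is isomorphic as a $k_*$-module to
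\[
k_*[T]\ \oplus\ \bigoplus_{i,j,w}\Big((k_*/\rho^{e_i})\cdot v_i(j)w\ \oplus\ \ker(\rho^{e_i}\colon k_*\to k_*)\cdot\tau^{2^i(2j+1)}w\Big).
\]
\end{cor}
\begin{proof}
The cone $D$ in the proof of Lemma~\ref{lem:split} is an acyclic complex of free modules over a principal ideal domain, so it is contractible. Hence $K\to C$ remains a quasi-isomorphism after tensoring with $k_*$. The displayed module is the cohomology of $k_*\otimes_{\F_2[\rho]}K$.
\end{proof}

\end{document}
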